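# Dimension-Free Weighted $L^p$ Hessian Estimates for Kolmogorov Equations with Multiplicative Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Calderón–Zygmund estimates for the backward Kolmogorov equation of a diffusion, with all norms taken under the marginals of that diffusion. For Lipschitz coefficients and uniformly nondegenerate noise, the source controls the Hilbert–Schmidt norm of the Hessian in $L^p$ for every $1<p<\infty$. The constant is independent of the dimension, the initial law and a self-adjoint dissipative linear part of the drift. The estimate therefore holds for stochastic partial differential equations, including the heat equation with multiplicative space–time white noise. It gives maximal Sobolev regularity under invariant measures without reversibility or a Gaussian reference measure. For $p=2$, the best constant over the whole class tends to $2\sqrt2$, at an algebraic rate, as the interval shrinks or the damping grows. As an application, we obtain solvability, convergence of Picard iteration and residual stability for fully nonlinear equations under an explicit smallness condition, uniformly in the dimension. The $L^p$ argument also applies to degenerate diffusions satisfying Kusuoka's finite generation condition.

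**Keywords:** weighted Sobolev estimates; Kolmogorov equations; diffusion marginals; stochastic heat equation

**2020 Mathematics Subject Classification:** Primary 35B45, 35R15; Secondary 42B25, 60H15, 60H30

## 1. Introduction

### 1.1. Problem and motivation

Sampling methods for parabolic equations in many variables observe a function only along simulated paths [12, 15]. When the equation is nonlinear in the Hessian, their analysis requires a second-derivative estimate in the norm generated by those paths. The constant must remain bounded as the number of variables grows.

Fix $I=(0,T)$ and consider, in a Hilbert space $H$,
$$
dX_t=\bigl(-BX_t+B^{1/2}g(t,X_t)\bigr)\,dt+\sigma(t,X_t)\,(dW_t+\theta_t\,dt).
\tag{1.1}
$$
Here $B$ is positive and self-adjoint, and $\theta$ is a bounded adapted process. For $H=\mathbb R^d$ and $B=\mathrm{Id}$, the drift can be any sum of a Lipschitz field and a bounded measurable one. For $H=L^2(0,1)$, equation (1.1) includes
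$$
\partial_tX=\partial_\xi^2X+F(X)+\partial_\xi G(X)+\varsigma(X)\dot W,
\tag{1.2}
$$
with space–time white noise $\dot W$. Put $a=\sigma\sigma^*$ and
$$
Pu=-u_t-\mathcal L_tu,\qquad
\mathcal L_tu=\tfrac12\operatorname{tr}(aD^2u)-\langle x,BDu\rangle+\langle g,B^{1/2}Du\rangle .
\tag{1.3}
$$
We ask whether functions vanishing at time $T$ satisfy
$$
\int_0^T\mathbb E|D^2u(t,X_t)|^p\,dt\le C\int_0^T\mathbb E|Pu(t,X_t)|^p\,dt,
\tag{1.4}
$$
with the Hilbert–Schmidt norm on the left and $C$ independent of the dimension and the initial law.

Long and Zhao [17] proved (1.4) for $p=2$, fixed finite dimension and bounded drift. They also found the optimal short-time constant, which is $2\sqrt2$ for a point start after normalization by $a$. This number does not involve the dimension. However, the time scale on which it is approached comes from heat kernel bounds and compactness, and its dependence on the dimension is not controlled. Drifts of linear growth and explicit damping thresholds are left open in [17, Section 8]. For (1.2) there is no Lebesgue density to analyze.

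### 1.2. Dimension-free linear estimates

Theorem 2.2 proves (1.4) for every $1<p<\infty$ and controls $B^{1/2}Du$ as well. We assume that $\lambda\,\mathrm{Id}\preceq a\preceq\Lambda\,\mathrm{Id}$, that $g$ is Lipschitz, and that $B^{-\gamma}\sigma$ is Lipschitz in Hilbert–Schmidt norm for some $\gamma<1/2$. Time dependence is only measurable. For (1.2) it suffices that $F,G,\varsigma$ are Lipschitz and that $\varsigma$ is bounded above and away from zero. Lipschitz continuity of $\sigma$ in operator norm would not suffice (Example 2.7).

For an invariant measure $\mu$ with a finite $p$th moment, Theorem 2.4 deduces
$$
\|D^2\phi\|_{L^p(\mu)}+\|B^{1/2}D\phi\|_{L^p(\mu)}
\le C\bigl(\|\mathcal L\phi\|_{L^p(\mu)}+\|\phi\|_{L^p(\mu)}\bigr)
$$
on the whole domain of the generator. No formula for $\mu$ is needed.

For $p=2$, Theorem 2.3 bounds $\lambda D^2u$ by the source with constant
$$
2\sqrt2+C\min\{T,\kappa^{-1}\}^{(1-2\gamma)/6},
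$$
where $\kappa$ is the damping parameter. Thus Brownian motion started at a point is asymptotically the worst case in the entire class (1.1).

The Hessian of the transition operator from time $s$ back to time $t$ has size $(s-t)^{-1}$, which is not integrable. The required cancellation comes from the fact that the Hessian commutes with the evolution up to a relative error $(s-t)^{1/2-\gamma}$. For $p=2$, we combine this with a sharp square function inequality for almost contractive semigroups. For general $p$, we decompose $D^2u(t,X_t)$ using the past times $t-2^{-l}$ and the spectrum of $B$. The resulting criterion, Proposition 5.1, makes no reference to ellipticity. Theorem 8.1 applies it to degenerate diffusions.

Our results concern the case in which the equation and the diffusion have the same principal part, and small perturbations of that case. They do not recover the three-term formula of [17] for large mismatch. In fixed dimension with bounded drift, the constants of [17] for $a^{1/2}D^2u\,a^{1/2}$ are finer than our constant for $\lambda D^2u$.

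### 1.3. Nonlinear solvability and stability

Consider $Pu=\mathcal N(t,x,u,Du,D^2u)$, where $\mathcal N$ is Lipschitz in its last three arguments, with Hessian constant $L_2<\lambda/(2\sqrt2)$. Theorem 7.1 gives a unique Sobolev solution, geometric convergence of Picard iteration, and a bound for the error of any candidate in terms of its residual. The required damping is polynomial in the reciprocal of the margin $1-2\sqrt2L_2/\lambda$. Neither the dimension nor the initial law enters these bounds. The theorem covers Bellman and Isaacs equations for (1.2) in which the controls act on the noise.

### 1.4. Related literature

For Ornstein–Uhlenbeck operators in infinite dimension, second-order $L^p$ estimates are due to Meyer [20], Shigekawa [23], and Chojnowska-Michalik and Goldys [4]. Maas and van Neerven [18] treat nonsymmetric sectorial operators on Gaussian spaces. Nonautonomous problems in fixed dimension are studied in [11].

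The closest infinite-dimensional result is that of Da Prato and Lunardi [6]. They control $D^2\phi$ and $B^{1/2}D\phi$ in $L^2$ for convex gradient systems with additive noise. They also treat drift perturbations, with regularity measured under the Gibbs measure of the gradient part. Their potentials may be much more singular than our coefficients, but the argument uses the explicit Gibbs measure.

For multiplicative noise, first-derivative smoothing goes back to Peszat and Zabczyk [21]. Pointwise bounds for second derivatives of the semigroup, as bilinear forms and with smoother coefficients, appear in [1, 3]. We know of no earlier maximal Sobolev estimate for (1.2) with nonconstant $\varsigma$, even for $p=2$. For Hörmander vector fields under Lebesgue measure, the estimate of Section 8 is classical [22].

Several ingredients are borrowed. Intertwining as a route to Riesz transform bounds comes from [2, 20]. The Gronwall argument that avoids second derivatives of the coefficients adapts [17, Appendix A.2], and the nonlinear iteration is that of [17, Proposition 5.1]. For exact contractions, Lemma 4.1 belongs to the classical theory of quadratic estimates [19]. In Section 5 we interpolate between decaying $L^2$ bounds and uniform $L^p$ bounds as in [8].

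Section 2 states the linear results. Sections 3–5 prove the estimates for smooth coefficients in finite dimension, and Section 6 removes these restrictions. Sections 7 and 8 treat nonlinear equations and degenerate diffusions. Section 9 lists open problems.

## 2. Weighted spaces and main estimates

The symbol $|\cdot|$ denotes the Hilbert norm of a vector and the Hilbert–Schmidt norm of an operator or tensor. The spaces $H$ and $\mathcal U$ are real and separable, of finite or infinite dimension. The cylindrical Wiener process $W$ on $\mathcal U$ is defined on a filtered probability space satisfying the usual conditions. We write $\mathbb E_r=\mathbb E[\,\cdot\mid\mathcal F_r]$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

### 2.1. Coefficients and test functions

**Assumption 2.1 (Coefficients).** There are $\gamma\in[0,1/2)$ and an orthonormal basis $(e_i)$ of $H$ with
$$
Be_i=b_ie_i,\qquad b_i\ge1,\qquad \sum_i b_i^{-2\gamma}<\infty .
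\tag{2.1}
$$
The maps $g:[0,T]\times H\to H$ and $\sigma:[0,T]\times H\to\mathcal L(\mathcal U,H)$ are strongly Borel, $\sup_t|g(t,0)|<\infty$, and
$$
\begin{gathered}
0\prec\lambda\,\mathrm{Id}\preceq\sigma\sigma^*\preceq\Lambda\,\mathrm{Id},\\
|g(t,x)-g(t,y)|+\bigl|B^{-\gamma}(\sigma(t,x)-\sigma(t,y))\bigr|\le L|x-y|.
\end{gathered}
\tag{2.2}
$$
The process $\theta$ is progressively measurable with values in $\mathcal U$, and $|\theta|\le L$. We fix an upper bound $\overline T\ge T$ and put
$$
\beta=\tfrac12-\gamma,\qquad \mathfrak D=(\lambda,\Lambda,L,\gamma,\overline T).
$$

Unless stated otherwise, constants $C$ depend only on $\mathfrak D$ and on integrability exponents. In particular, they do not depend on $\dim H$, the eigenvalues $b_i$, the sum in (2.1) or the initial law.

Put $S_h=e^{-hB}$, so that $\|B^\rho S_h\|_{\rm op}\le h^{-\rho}$ for $0\le\rho\le1$. The usual fixed point argument [7, Chapter 7] gives a unique mild solution of (1.1) for every $\mathcal F_0$-measurable $X_0$. Its coordinates are continuous semimartingales. If $\mathbb E|X_0|^p<\infty$, then $\sup_t\mathbb E|X_t|^p<\infty$.

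Let $\mu_t$ be the law of $X_t$ and let $L^p(I)=L^p(dt\,\mu_t(dx))$, with norm $\|\cdot\|_{p,I}$. For $\kappa\ge0$, the damped norm is
$$
\|f\|_{(\kappa)}^2=\int_0^Te^{-2\kappa(T-t)}\,\mathbb E|f(t,X_t)|^2\,dt .
$$
We also put $\|\phi\|_{H^1(\mu_t)}^2=\int(|\phi|^2+|D\phi|^2)\,d\mu_t$.

Let $\mathcal{FC}$ consist of the smooth functions of finitely many coordinates that are bounded together with all derivatives. The test class $\mathcal C$ consists of the functions
$$
u(t,x)=\varphi(x)+\int_t^Tw(s,x)\,ds,\qquad\varphi\in\mathcal{FC},
$$
where $w$ is Borel, smooth in $x$ and depends on finitely many coordinates. We require $|D^ku|$ and $|D^kw|/(1+|x|)$ to be bounded for each $k\ge0$. The subclass with $\varphi=0$ is $\mathcal C_0$. The quantity to be estimated is the pair
$$
\mathcal Hu=\bigl(\lambda D^2u,\ \sqrt{2\lambda}\,B^{1/2}Du\bigr).
$$

### 2.2. Hessian bounds and linear solvability

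Assumption 2.1 is in force until the end of Section 7.

**Theorem 2.2 (Dimension-free Hessian estimate).** *For every initial law, every $1<p<\infty$ and every $u\in\mathcal C_0$,*
$$
\|u\|_{p,I}+\|B^{1/2}Du\|_{p,I}+\|D^2u\|_{p,I}\le C\|Pu\|_{p,I}.
\tag{2.3}
$$
*The constant depends only on $p$ and $\mathfrak D$.*

The theorem applies on each interval $(s,T)$. Integrating the $p$th powers of these estimates in $s$ gives (2.3) with any nondecreasing time weight, including the weights $t^\alpha$ of [17].

**Theorem 2.3 (Optimal constant).** *Let $\kappa\ge0$ and $\tau=\min\{T,\kappa^{-1}\}$. For every initial law and every $u\in\mathcal C$,*
$$
\begin{aligned}
\|\mathcal Hu\|_{(\kappa)}&\le\bigl(2\sqrt2+C\tau^{\beta/3}\bigr)\|Pu\|_{(\kappa)}+C\|u(T)\|_{H^1(\mu_T)},\\
\|u\|_{(\kappa)}+\|Du\|_{(\kappa)}&\le C\tau^{1/2}\|Pu\|_{(\kappa)}+C\|u(T)\|_{H^1(\mu_T)} .
\end{aligned}
\tag{2.4}
$$
*For $X=\sqrt\lambda\,W$ in $\mathbb R$, and for all $T$ and $\kappa$, the coefficient of $\|Pu\|_{(\kappa)}$ in the first line cannot be smaller than $2\sqrt2$.*

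We call $u\in L^p(I)$ a *strong solution* of $Pu=f$, $u(T)=0$ if some $u_n\in\mathcal C_0$ satisfy $u_n\to u$ and $Pu_n\to f$ in $L^p(I)$. For $p=2$ and terminal value $\varphi$, we instead take $u_n\in\mathcal C$ and require also $u_n(T)\to\varphi$ in $H^1(\mu_T)$.

**Theorem 2.4 (Sobolev spaces and linear solvability).** *Let $1<p<\infty$.*

1. *For $0<t\le T$, the operators $D$ and $\mathcal H$ on $\mathcal{FC}$ are closable in $L^p(\mu_t)$. Denote the domain of the closure of $\mathcal H$ by $W_B^{2,p}(\mu_t)$, and that of $D$ for $p=2$ by $H^1(\mu_t)$.*

2. *Suppose $\mathbb E|X_0|^p<\infty$. Every $f\in L^p(I)$ has a unique strong solution with zero terminal value. It satisfies $u(t)\in W_B^{2,p}(\mu_t)$ for a.e. $t$, and (2.3) holds. For $p=2$, there is a unique strong solution for every terminal value in $H^1(\mu_T)$. It has the same regularity and satisfies (2.4). In both cases, $u$ determines its data.*

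3. *Suppose $\theta=0$ and the coefficients are independent of time. Let $\mu$ be an invariant probability measure with a finite $p$th moment, and let $\mathcal L_p$ generate the transition semigroup on $L^p(\mu)$. Then $D(\mathcal L_p)\subset W_B^{2,p}(\mu)$ and*
$$
\|\mathcal H\phi\|_{L^p(\mu)}\le C\bigl(\|\mathcal L_p\phi\|_{L^p(\mu)}+\|\phi\|_{L^p(\mu)}\bigr).
\tag{2.5}
$$

### 2.3. Examples

*Example 2.5 (Euclidean diffusions).* Take $H=\mathbb R^d$, $B=\mathrm{Id}$, $\gamma=0$ and $g=x+b_{\rm Lip}(t,x)$. A bounded Borel drift $b$ is included through $\theta_t=(\sigma^*a^{-1}b)(t,X_t)$. This covers the reference diffusions of [17] without their time regularity assumption.

For lattice systems, let $\sigma$ be diagonal with $L'$-Lipschitz entries, and suppose each coordinate occurs in at most $R$ entries. Then $|\sigma(x)-\sigma(y)|\le L'\sqrt R\,|x-y|$ for every $d$.

*Example 2.6 (Multiplicative white noise).* In (1.2), let $B=-\partial_\xi^2$ with Dirichlet conditions. Then $b_i=\pi^2i^2$ and $\|e_i\|_\infty=\sqrt2$. The operator $M_w$ of multiplication by $w$ satisfies
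$$
|B^{-\gamma}M_w|^2=\sum_ib_i^{-2\gamma}\|we_i\|_{L^2}^2\le2\|w\|_{L^2}^2\sum_ib_i^{-2\gamma},
$$
and the sum is finite for $\gamma>1/4$. Also $B^{-1/2}\partial_\xi$ is bounded on $L^2(0,1)$. Hence Assumption 2.1 holds with any $\gamma\in(1/4,1/2)$ if $F,G,\varsigma$ are Lipschitz and $\lambda\le\varsigma^2\le\Lambda$. Systems are treated in the same way.

*Example 2.7 (Failure for the operator norm).* On $\mathbb R\times\mathbb R^d$, with points $(y,z)$, put $\varepsilon=d^{-1/4}$ and
$$
\sigma=\operatorname{diag}\bigl(1,\ (2+\varepsilon\sin(y/\varepsilon))^{1/2}\,\mathrm{Id}\bigr).
$$
Take zero drift and $X_0=0$. The ellipticity constants and the operator-norm Lipschitz constant are uniform in $d$. The function
$$
v=\varepsilon^{-2}\bigl(|z|^2/d-2t\bigr)+2\varepsilon\sin(y/\varepsilon)
$$
satisfies $Pv=0$, $v(0,0)=0$ and $\mathbb E|\sigma^*Dv(t,X_t)|^2\le4+36t$. Thus $u=(T-t)v$ has $Pu=v$ bounded in $L^2(I)$ uniformly in $d$, whereas $\|u_{yy}\|_{2,I}\ge c\,d^{1/4}$. Spatial cutoffs turn $u$ into a test function.

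## 3. Smoothing and approximate commutation

In Sections 3–5, equation (1.1) is considered in the *regular case*. This means that $\dim H<\infty$, that $X_0$ is bounded, and that $g,\sigma$ are smooth in $x$ with each derivative of positive order bounded on $[0,T]\times H$. These conditions justify the computations and do not enter the constants.

Let $\mathscr S$ be the class of smooth functions on $H$ whose derivatives of all orders grow at most polynomially. Values may lie in any Euclidean space $E$. Let $\mathscr S_I$ be the class of Borel functions on $I\times H$ satisfying such bounds uniformly in time. We regard $D\Phi$ as a map from $H$ to $E$. An operator written on the right acts on the last differentiation variable.

Let $U_{r,t}$ be the transition operators of (1.1) with $\theta=0$. By smoothness of the stochastic flow, they preserve $\mathscr S$, and $v(r)=U_{r,t}\Phi$ solves $Pv=0$ in time-integrated form. For a fixed $q>1$, put
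$$
[\Phi]_{r,t}=(U_{r,t}|\Phi|^q)^{1/q},\qquad\text{so that}\qquad
\bigl[[\Phi]_{s,t}\bigr]_{r,s}=[\Phi]_{r,t}.
$$

We use the following singular Gronwall lemma [13, Lemma 7.1.1]. Let $\alpha,\alpha'\in[0,1)$, and let $y\ge0$ be bounded and satisfy
$$
y(h)\le Ah^{-\alpha}+C\int_0^h(h-s)^{-\alpha'}y(s)\,ds .
$$
Then $y(h)\le C'Ah^{-\alpha}$ for $h\le\overline T$, where $C'$ depends only on $C,\alpha,\alpha',\overline T$.

**Lemma 3.1.** *For $\Phi\in\mathscr S$, $\delta=t-r>0$ and $\rho\in\{0,\gamma\}$,*
$$
|D(U_{r,t}\Phi)B^\rho|\le C\delta^{-\rho}\min\bigl\{[D\Phi]_{r,t},\ \delta^{-1/2}[\Phi]_{r,t}\bigr\}.
\tag{3.1}
$$
*The constant is independent of $E$.*

*Proof.* By Jensen's inequality we may assume $q\le2$. Put $m=q/(q-1)\ge2$. Let $X'$ be the solution with $\theta=0$ started from $(r,x)$, and let $J$ be its derivative in $x$. Fix a linear map $\Xi:E\to H$ with $|\Xi|=1$. The columns of $Y_s=J_sB^\rho\Xi$ satisfy
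$$
Y_s=S_{s-r}B^\rho\Xi+\int_r^sB^{1/2}S_{s-s'}\,Dg\,Y_{s'}\,ds'+\int_r^sS_{s-s'}\,D\sigma[Y_{s'}]\,dW_{s'} .
$$
Summing over columns and using (2.2), the stochastic integrand has Hilbert–Schmidt norm at most $L(s-s')^{-\gamma}|Y_{s'}|$. The Burkholder–Davis–Gundy inequality in Hilbert space, followed by the Minkowski and Cauchy–Schwarz inequalities, gives
$$
\|Y_s\|_m^2\le C(s-r)^{-2\rho}+C\int_r^s\bigl((s-s')^{-1/2}+(s-s')^{-2\gamma}\bigr)\|Y_{s'}\|_m^2\,ds' .
$$
Since $2\gamma<1$, we obtain $\|Y_s\|_m\le C(s-r)^{-\rho}$.

Apply the chain rule and the Bismut–Elworthy–Li formula [9] to each component of $\Phi$. Summing gives
$$
\operatorname{tr}\bigl(D(U_{r,t}\Phi)(x)B^\rho\Xi\bigr)
=\mathbb E\operatorname{tr}\bigl(D\Phi(X_t')Y_t\bigr)
=\frac1\delta\,\mathbb E\Bigl\langle\Phi(X_t'),\int_r^tY_s^*a^{-1}\sigma\,dW_s\Bigr\rangle .
$$
Since $\|a^{-1}\sigma\|_{\rm op}\le\lambda^{-1/2}$, the last integral has $L^m$ norm at most $C\delta^{1/2-\rho}$. Apply Hölder's inequality to both expressions and take the supremum over $\Xi$. ∎

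On the space of pairs $(\Gamma,z)$ in which $\mathcal H$ takes values, define
$$
\mathbf B(\Gamma,z)=(B\Gamma+\Gamma B,Bz),\qquad
e^{-\delta\mathbf B}(\Gamma,z)=(S_\delta\Gamma S_\delta,S_\delta z).
$$
The operator $\mathbf B$ is self-adjoint and nonnegative. Both $\mathcal H$ and $\mathbf B$ act componentwise on $E$-valued functions.

**Lemma 3.2.** *Let $\Phi\in\mathscr S$, $v(r)=U_{r,t}\Phi$ and $\delta=t-r$. For $\rho\in\{0,\gamma\}$, put $\psi_\rho=|D^2v\,B^\rho|+|Dv\,B^{1/2}|$. Then*
$$
\psi_\rho(r)\le C\delta^{-\rho}\min\bigl\{[\mathcal H\Phi]_{r,t},\ \delta^{-1/2}[D\Phi]_{r,t},\ \delta^{-1}[\Phi]_{r,t}\bigr\},
\tag{3.2}
$$
$$
|Dv(r)-U_{r,t}(D\Phi)S_\delta|\le C\delta^\beta[D\Phi]_{r,t},
\tag{3.3}
$$
$$
|\mathcal Hv(r)-e^{-\delta\mathbf B}U_{r,t}\mathcal H\Phi|\le C\delta^\beta[\mathcal H\Phi]_{r,t}.
\tag{3.4}
$$

*Proof.* Differentiating $Pv=0$ gives $(\partial_s+\mathcal L_s)Dv=Dv\,B-R$, where, for each component of $v$ and each $e\in H$,
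$$
Re=\operatorname{tr}\bigl(D^2v\,(\partial_e\sigma)\,\sigma^*\bigr)+Dv\,B^{1/2}\partial_eg .
$$
The trace is at most $\Lambda^{1/2}|D^2v\,B^\gamma|\,|B^{-\gamma}\partial_e\sigma|$ in absolute value. By (2.2), summation of squares over components gives $|R|\le C\psi_\gamma$. Variation of constants yields
$$
Dv(r)=U_{r,t}(D\Phi)S_{t-r}+\int_r^t\bigl(U_{r,s}R(s)\bigr)S_{s-r}\,ds .
\tag{3.5}
$$

**Smoothing.** Differentiate (3.5) and apply Lemma 3.1 to $D\Phi\,S_{t-r}$ and $R(s)S_{s-r}$. For the second function we use the bound in (3.1) that involves no derivative. Separately, multiply (3.5) by $B^{1/2}$. Together these give
$$
\begin{aligned}
\psi_\rho(r)\le{}&C(t-r)^{-\rho}\min\bigl\{[\mathcal H\Phi]_{r,t},(t-r)^{-1/2}[D\Phi]_{r,t}\bigr\}\\
&+C\int_r^t(s-r)^{-1/2-\rho}[\psi_\gamma(s)]_{r,s}\,ds .
\end{aligned}
\tag{3.6}
$$
Take $\rho=\gamma$, fix $(r_0,x)$ and apply $[\,\cdot\,]_{r_0,r}(x)$ to (3.6). By Minkowski's inequality, the bounded function $r\mapsto[\psi_\gamma(r)]_{r_0,r}(x)$ satisfies the Gronwall hypothesis in the variable $t-r$, for either entry of the minimum. All exponents are at most $1/2+\gamma<1$. Evaluating at $r=r_0$ proves the first two bounds in (3.2) for $\rho=\gamma$.

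Inserting them in (3.6) gives the first two bounds for $\rho=0$. For the third bound, use the second on $[r,(r+t)/2]$ and (3.1) on $[(r+t)/2,t]$.

**Commutation.** By (3.2), the integral in (3.5) has norm at most
$$
C[D\Phi]_{r,t}\int_r^t(t-s)^{-1/2-\gamma}\,ds\le C\delta^\beta[D\Phi]_{r,t}.
$$
This proves (3.3). As in (3.6), the contribution of the same integral to $\mathcal Hv(r)$ is at most
$$
C[\mathcal H\Phi]_{r,t}\int_r^t(s-r)^{-1/2}(t-s)^{-\gamma}\,ds\le C\delta^\beta[\mathcal H\Phi]_{r,t}.
$$
The first term in (3.5) contributes exactly $U_{r,t}(D\Phi\,B^{1/2})S_\delta$ to $Dv(r)B^{1/2}$. Its contribution to $D^2v(r)$ is $DU_{r,t}(D\Phi\,S_\delta)$. By (3.3) for the function $D\Phi\,S_\delta$, this differs from $S_\delta U_{r,t}(D^2\Phi)S_\delta$ by at most $C\delta^\beta[D^2\Phi]_{r,t}$. This proves (3.4). ∎

We now transfer these bounds to the observed process, for which $\theta$ need not vanish.

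**Lemma 3.3.** *For every $q>1$, inequalities (3.1)–(3.4) hold at $x=X_r$ with each $[\Psi]_{r,t}$ replaced by $(\mathbb E_r|\Psi(X_t)|^q)^{1/q}$. Moreover,*
$$
|U_{r,t}\Psi(X_r)-\mathbb E_r\Psi(X_t)|\le C\delta^{1/2}(\mathbb E_r|\Psi(X_t)|^q)^{1/q}.
\tag{3.7}
$$
*In particular, the subtracted terms in (3.3) and (3.4) may be formed with $\mathbb E_r$ in place of $U_{r,t}$.*

*Proof.* Put $Z_{r,t}=\exp(-\int_r^t\langle\theta,dW\rangle-\frac12\int_r^t|\theta|^2ds)$. Girsanov's theorem and pathwise uniqueness give $U_{r,t}\Psi(X_r)=\mathbb E_r[Z_{r,t}\Psi(X_t)]$. Since $|\theta|\le L$, we have $\mathbb E_r|Z_{r,t}-1|^m\le C_m\delta^{m/2}$ for every $m$. Hölder's inequality proves (3.7). It also bounds $[\Psi]_{r,t}(X_r)$, formed with an exponent $q_0\in(1,q)$, by $C(\mathbb E_r|\Psi(X_t)|^q)^{1/q}$. Apply Lemmas 3.1 and 3.2 with $q_0$. The last assertion uses $\beta\le1/2$. ∎

## 4. The optimal constant

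By (3.4), the evolution increases the $L^2$ norm of $\mathcal Hv$ by a factor of at most $1+C\delta^\beta$. Since $\beta<1$, an exponential weight does not turn this bound into a contraction estimate. The next lemma shows that it is nevertheless sufficient.

### 4.1. Almost contractive semigroups

**Lemma 4.1.** *Let $(\mathsf T_h)_{h\ge0}$ be a semigroup of operators on a Hilbert space, with $\|\mathsf T_h\|_{\rm op}\le e^{\eta h^\beta}$ and $\mathsf T_h=0$ for $h\ge T$. Suppose $h\mapsto\mathsf T_hf$ is strongly measurable, and put $u=\int_0^\infty\mathsf T_hf\,dh$. For $0<\varepsilon\le1$,*
$$
\|u\|^2\le8(1+\varepsilon)\Bigl(1+\frac\varepsilon\beta\Bigr)\int_0^T\Bigl(h+\frac{\eta}{\beta\varepsilon^2}h^{1+\beta}\Bigr)\|\mathsf T_hf\|^2\,dh .
$$

*Proof.* Put $\varrho=1+\varepsilon$ and
$$
c(\delta)=\exp\Bigl(-\frac{2\eta\varepsilon^\beta\delta^\beta}{\varrho^\beta-1}\Bigr),\qquad
Q_\delta(v)=c(\delta)\|\mathsf T_\delta v\|^2-c(\varrho\delta)\|\mathsf T_{\varrho\delta}v\|^2 .
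$$
Since $c(\varrho\delta)/c(\delta)=e^{-2\eta(\varepsilon\delta)^\beta}$, the quadratic form $Q_\delta$ is nonnegative. The function $\delta\mapsto\mathsf T_\delta u=\int_\delta^\infty\mathsf T_hf\,dh$ is continuous and vanishes for $\delta\ge T$. Hence
$$
\int_0^\infty Q_\delta(u)\frac{d\delta}\delta
=\lim_{\delta_0\downarrow0}\int_{\delta_0}^{\varrho\delta_0}c(\delta)\|\mathsf T_\delta u\|^2\frac{d\delta}\delta
=\|u\|^2\log\varrho .
\tag{4.1}
$$

Define the nondecreasing function $\zeta(y)=\mathbf 1_{\{y\ge1\}}\min\{y^{3/2},\varepsilon^{-1}y^{1+\beta/2}\}$. Then
$$
J:=\int_1^\infty\frac{dy}{\zeta(y)}\le2\Bigl(1+\frac\varepsilon\beta\Bigr).
$$
The triangle inequality for the seminorm $Q_\delta^{1/2}$ and the Cauchy–Schwarz inequality give
$$
\begin{aligned}
Q_\delta(u)&\le J\delta\int_0^\infty\zeta(1+h/\delta)\,Q_\delta(\mathsf T_hf)\,dh\\
&=J\delta\int_0^\infty\bigl[c(\delta)\zeta(s/\delta)-c(\varrho\delta)\zeta(s/\delta-\varepsilon)\bigr]\|\mathsf T_sf\|^2\,ds .
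\end{aligned}
$$
The bracket is at most $\zeta(s/\delta)-\zeta(s/\delta-\varepsilon)+2\eta\delta^\beta\zeta(s/\delta)$. Substituting $y=s/\delta$ and using $\zeta(y)=o(y^2)$, we find
$$
\int_0^\infty\bigl[\zeta(s/\delta)-\zeta(s/\delta-\varepsilon)\bigr]d\delta
=s\int_1^\infty\zeta(y)\bigl[y^{-2}-(y+\varepsilon)^{-2}\bigr]dy
\le2\varepsilon s\int_1^\infty y^{-3/2}dy=4\varepsilon s .
$$
Also
$$
\int_0^\infty\delta^\beta\zeta(s/\delta)\,d\delta\le\frac1\varepsilon\int_0^s\delta^\beta(s/\delta)^{1+\beta/2}\,d\delta=\frac{2s^{1+\beta}}{\beta\varepsilon}.
$$
Insert these bounds in (4.1) and use $\log\varrho\ge\varepsilon/(1+\varepsilon)$. ∎

### 4.2. Energy estimates and the limiting constant

**Lemma 4.2.** *Let $\phi\in\mathscr S$ be scalar, $v(r)=U_{r,s}\phi$ and $\Gamma_r=\mathcal Hv(r,X_r)$. With $\kappa,\tau$ as in Theorem 2.3,*
$$
\int_0^se^{-2\kappa(s-r)}(s-r)\|\Gamma_r\|_2^2\,dr\le(1+C\tau^\beta)\|\phi(X_s)\|_2^2,\qquad
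\int_0^s\|\Gamma_r\|_2^2\,dr\le C\|D\phi(X_s)\|_2^2 .
$$

*Proof.* Evaluate all functions at $(r,X_r)$, and put $y_0=\|v\|_2^2$, $y_1=\|Dv\|_2^2$ and $h=s-r$. With $R$ as in Lemma 3.2, Itô's formula gives, for a.e. $r$,
$$
\begin{aligned}
y_0'&=\mathbb E\bigl[|\sigma^*Dv|^2+2v\langle Dv,\sigma\theta\rangle\bigr]\ge\lambda y_1-C\|v\|_2\|Dv\|_2,\\
y_1'&=\mathbb E\bigl[|D^2v\,\sigma|^2+2|B^{1/2}Dv|^2+2\langle Dv,D^2v\,\sigma\theta-R\rangle\bigr]
\ge\lambda^{-1}\|\Gamma_r\|_2^2-C\|Dv\|_2\|\psi_\gamma\|_2 .
\end{aligned}
$$
By Lemma 3.3, the norms of $v$, $Dv$ and $\psi_\gamma$ are at most $C\|\phi(X_s)\|_2$ times $1$, $h^{-1/2}$ and $h^{-1-\gamma}$, respectively. Thus $y=y_0+\lambda hy_1\ge0$ satisfies
$$
(e^{-2\kappa h}y)'\ge e^{-2\kappa h}y'\ge e^{-2\kappa h}\bigl(h\|\Gamma_r\|_2^2-Ch^{\beta-1}\|\phi(X_s)\|_2^2\bigr).
$$
Integrate over $(0,s)$ and use $\int_0^Te^{-2\kappa h}h^{\beta-1}dh\le C\tau^\beta$. For the second assertion, integrate the inequality for $y_1'$ using $\|Dv\|_2\|\psi_\gamma\|_2\le Ch^{\beta-1}\|D\phi(X_s)\|_2^2$. ∎

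*Proof of Theorem 2.3 in the regular case.* For $f\in\mathscr S_I$, define $(\mathsf T_hf)(t)=U_{t,t+h}f(t+h)$ if $t+h<T$, and zero otherwise. For $u\in\mathcal C$ and $f=Pu$, Itô's formula gives
$$
u=U_{\cdot,T}\,u(T)+u^0,\qquad u^0=\int_0^\infty\mathsf T_hf\,dh .
\tag{4.2}
$$
Lemmas 3.3 and 4.2 bound the contribution of the first term to (2.4) by $C\|u(T)\|_{H^1(\mu_T)}$.

Both $e^{-h\mathbf B}$ and conditional expectation are contractions. Therefore (3.4) and Lemma 3.3 give
$$
\|\mathcal H\mathsf T_hf\|_{(\kappa)}\le(1+Ch^\beta)\|\mathcal Hf\|_{(\kappa)} .
$$
Thus $\mathsf T_h$ extends to the Hilbert space obtained by completing $\mathscr S_I$ in the seminorm $\|\mathcal H\cdot\|_{(\kappa)}$. This space is a closed subspace of a separable $L^2$ space. The orbit of $f$ is strongly measurable there, because $\mathcal H\mathsf T_hf(t,x)$ is jointly measurable. Lemma 4.1 applies with $\eta=C$.

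Fubini's theorem, Lemma 4.2 and the third bound in (3.2) give
$$
\int_0^Th\|\mathcal H\mathsf T_hf\|_{(\kappa)}^2dh\le(1+C\tau^\beta)\|f\|_{(\kappa)}^2,\qquad
\int_0^Th^{1+\beta}\|\mathcal H\mathsf T_hf\|_{(\kappa)}^2dh\le C\tau^\beta\|f\|_{(\kappa)}^2 .
$$
Hence $\|\mathcal Hu^0\|_{(\kappa)}^2\le8(1+C\varepsilon)(1+C\varepsilon^{-2}\tau^\beta)\|f\|_{(\kappa)}^2$. The choice $\varepsilon=(\tau/\overline T)^{\beta/3}$ proves the first line of (2.4). The second follows by integrating
$$
\|\mathsf T_hf\|_{(\kappa)}+\|D\mathsf T_hf\|_{(\kappa)}\le Ch^{-1/2}e^{-\kappa h}\|f\|_{(\kappa)} .
$$

For sharpness we use the second Hermite polynomial, as in [17]. Let $X=\sqrt\lambda\,W$ and $u=\chi(t)(x^2-\lambda t)$ with $\chi\in C_c^\infty(0,T)$. Then
$$
\frac{\|\lambda u_{xx}\|_{2,I}^2}{\|Pu\|_{2,I}^2}=\frac{2\int\chi^2\,dt}{\int t^2(\chi')^2\,dt}.
$$
By the sharp Hardy inequality, the supremum of this quotient is $8$. The quotient is invariant under dilation, so $\chi$ may be supported where the damping weight is nearly constant. Spatial cutoffs approximate $u$ by elements of $\mathcal C_0$. ∎

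## 5. Martingale decomposition and $L^p$ bounds

### 5.1. A criterion for singular integrals along a process

In this subsection, $X$ is any continuous adapted process in $\mathbb R^d$, and $\mathbf B\succeq0$ is any self-adjoint operator on a Euclidean space $\mathbf H$. Define orthogonal projections on $L^2(\Omega;\mathbf H)$ by
$$
\Pi_{t,\delta}=\mathbf 1_{[0,1/\delta]}(\mathbf B)\,\mathbb E_{t-\delta}\quad(0<\delta\le t),\qquad
\Pi_{t,\delta}=0\quad(\delta>t).
$$
They increase as $\delta\downarrow0$. Since $X$ is continuous, they converge to the identity on $\sigma(X_t)$-measurable variables. Conditional expectations depending on time are taken in jointly measurable versions.

Let $\mathscr D\supset C_c^\infty(I\times\mathbb R^d)$ be a vector space of functions that belong to $L^p(I)$ for all finite $p$. For $f\in\mathscr D$ and $0<t<s<T$, let $K_{t,s}f$ be an $\mathbf H$-valued, $\sigma(X_t)$-measurable variable. We assume that it is jointly measurable and linear in $f$, and that $\sup_{t,s}\|K_{t,s}f\|_2<\infty$. For $k\in\mathbb Z$, put $I_k=(2^{-k-1},2^{-k}]$.

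**Proposition 5.1.** *Let $0<\nu\le1/2$. Suppose that each $f\in\mathscr D$ admits jointly measurable variables $\omega_k(s)\ge0$ with the following properties, for all $1<p<\infty$, $1<q\le2$ and $h=s-t\in I_k$:*
$$
\Bigl\|\Bigl(\sum_k\omega_k(s)^2\Bigr)^{1/2}\Bigr\|_p\le C_p\|f(s,X_s)\|_p,
\tag{5.1}
$$
$$
h|K_{t,s}f|\le C_q\bigl(\mathbb E_t\,\omega_k(s)^q\bigr)^{1/q},
\tag{5.2}
$$
$$
h\|(1-\Pi_{t,\delta})K_{t,s}f\|_2\le C(\delta/h)^\nu\|\omega_k(s)\|_2\qquad\text{if }\delta\le\min\{h,t\},
\tag{5.3}
$$
$$
h\|\Pi_{t,\delta}K_{t,s}f\|_2\le C(h/\delta)^\nu\|\omega_k(s)\|_2\qquad\text{if }h\le\delta\le t.
\tag{5.4}
$$
*Then $\mathcal Kf(t)=\int_t^TK_{t,s}f\,ds$ satisfies $\|\mathcal Kf\|_{L^p(I\times\Omega)}\le C\|f\|_{p,I}$ for $1<p<\infty$. The constant depends only on $p$, $\nu$ and the constants in (5.1)–(5.4).*

*Proof.* Let $\mathcal K_kf(t)$ be the part of the integral with $s-t\in I_k$. For fixed $t$, write $\Pi_l=\Pi_{t,2^{-l}}$ and $\Delta_l=\Pi_{l+1}-\Pi_l$. The $\Delta_l$ are mutually orthogonal projections. Define
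$$
\mathcal K^{(n)}f(t)=\sum_k\Delta_{k+n}\mathcal K_kf(t),\qquad n\in\mathbb Z .
$$
The series $\sum_k\|\mathcal K_kf\|_{L^2(I\times\Omega)}$ converges. Dominated convergence therefore gives
$$
\sum_{|n|\le N}\mathcal K^{(n)}f=\sum_k(\Pi_{k+N+1}-\Pi_{k-N})\mathcal K_kf\longrightarrow\mathcal Kf
\quad\text{in }L^2(I\times\Omega).
\tag{5.5}
$$

**Decay in $L^2$.** Let $k$ denote the index with $h=s-t\in I_k$. Orthogonality and the Cauchy–Schwarz inequality give
$$
\|\mathcal K^{(n)}f\|_{L^2(I\times\Omega)}^2\le\int_0^T\!\!\int_0^sh^2\|\Delta_{k+n}K_{t,s}f\|_2^2\,\frac{dt}{s-t}\,ds .
$$
We bound the integrand in three cases.

- For $n\le-1$, take $\delta=2^{-k-n-1}\ge h$. Then $\Delta_{k+n}\preceq\Pi_{t,\delta}$, and either this projection is zero or (5.4) applies.
- For $n=0$, use (5.2).
- For $n\ge1$, take $\delta=2^{-k-n}<h$. Then $\Delta_{k+n}\preceq1-\Pi_{t,\delta}$, and (5.3) applies if $\delta\le t$.

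In each case $h\|\Delta_{k+n}K_{t,s}f\|_2\le C2^{-\nu|n|}\|\omega_k(s)\|_2$. For fixed $s$, the set $\{t:s-t\in I_k\}$ has measure at most $\log2$ under $dt/(s-t)$.

There remain the times $t<\delta$ when $n\ge1$. They satisfy $t<2^{1-n}(s-t)$, so their total measure is at most $\log(1+2^{1-n})$. On this set we use $h\|K_{t,s}f\|_2\le C\|f(s,X_s)\|_2$, which follows from (5.1) and (5.2). Summing over $k$ by (5.1) proves
$$
\|\mathcal K^{(n)}f\|_{L^2(I\times\Omega)}\le C2^{-\nu|n|}\|f\|_{2,I}.
\tag{5.6}
$$

**Uniform bounds in $L^p$.** Write $\Pi_l=Q_l\mathsf E_l$, where $Q_l=\mathbf 1_{[0,2^l]}(\mathbf B)$ and $\mathsf E_l$ is $\mathbb E_{t-2^{-l}}$ or zero. For $\mathbf H$-valued variables $F_l$,
$$
\sum_l\Delta_lF_l=\sum_lQ_{l+1}(\mathsf E_{l+1}-\mathsf E_l)F_l+\sum_l(Q_{l+1}-Q_l)\mathsf E_lF_l .
$$
The first sum consists of martingale differences, so Burkholder's square function inequality in Hilbert space applies [14]. The terms of the second sum are pointwise orthogonal in $\mathbf H$. Stein's inequality [24] states that $(F_l)\mapsto(\mathsf E_lF_l)$ is bounded on $L^p(\Omega;\ell^2)$. Applying it to $(|F_l|)$ gives
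$$
\Bigl\|\sum_l\Delta_lF_l\Bigr\|_p\le C_p\Bigl\|\Bigl(\sum_l|F_l|^2\Bigr)^{1/2}\Bigr\|_p .
\tag{5.7}
$$

Choose $1<q<\min\{p,2\}$, and extend $\omega_k$ by zero outside $I$. Let $\mathsf M$ be the Hardy–Littlewood maximal operator in time. By (5.2) and Jensen's inequality,
$$
|\mathcal K_kf(t)|^q\le C\,\mathbb E_t\Bigl[2^k\int_t^{t+2^{-k}}\omega_k(s)^q\,ds\Bigr]\le C\,\mathbb E_t\bigl[\mathsf M(\omega_k^q)(t)\bigr].
$$
The operator $\mathbb E_t$ is a contraction on $L^{p/q}(\Omega;\ell^{2/q})$. The operator $\mathsf M$ is bounded on $L^{p/q}(\mathbb R;\ell^{2/q})$ by [10]. With (5.7) and (5.1), these facts give
$$
\|\mathcal K^{(n)}f\|_{L^p(I\times\Omega)}\le C_p\|f\|_{p,I},\qquad n\in\mathbb Z,\quad1<p<\infty .
\tag{5.8}
$$

**Interpolation.** The linear maps $\mathcal K^{(n)}$ extend by density. Given $p$, interpolate between (5.6) and (5.8), the latter at an exponent on the far side of $p$ from $2$. The $L^p$ norm of $\mathcal K^{(n)}$ is then at most $C2^{-\nu_p|n|}$ with $\nu_p>0$. Sum over $n$ and use (5.5). ∎

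### 5.2. Verification for the Hessian

*Proof of Theorem 2.2 in the regular case.* Take $\mathscr D=\mathscr S_I$ and $\mathbf B$ as in Section 3. For $f\in\mathscr S_I$ and fixed $s$, put
$$
v(r)=U_{r,s}f(s),\qquad\Gamma_r=\mathcal Hv(r,X_r),\qquad K_{t,s}f=\Gamma_t .
$$
By (4.2), $\mathcal K(Pu)(t)=\mathcal Hu(t,X_t)$ for $u\in\mathcal C_0$. The bound for $u$ itself follows from (4.2) and (3.7). It remains to verify (5.1)–(5.4). We do so with $\nu=\beta/2$ and
$$
J_k=(s-2^{-k-2},s-2^{-k-3}),\qquad\omega_k(s)^2=\int_{J_k\cap(0,s)}|Dv(m,X_m)|^2\,dm .
$$

**The square function.** Put $M_r=v(r,X_r)$, $M^*=\sup_{r\le s}|M_r|$ and $A=\int_0^s|\sigma^*Dv|^2(r,X_r)\,dr$. Inequality (3.7) with $q<p$ and Doob's inequality give $\|M^*\|_p\le C\|f(s,X_s)\|_p$. Itô's formula for $M^2$ gives
$$
A\le(M^*)^2+2L\sqrt T\,M^*A^{1/2}+2\Bigl|\int_0^sM_r\langle\sigma^*Dv,dW_r\rangle\Bigr| .
$$
By the Burkholder–Davis–Gundy inequality with exponent $p/2$,
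$$
\mathbb EA^{p/2}\le C\|M^*\|_p^p+C\|M^*\|_p^{p/2}(\mathbb EA^{p/2})^{1/2}.
$$
All moments are finite, so $\|A^{1/2}\|_p\le C\|M^*\|_p$. Since $\sum_k\omega_k^2\le A/\lambda$, this proves (5.1).

**Size.** Let $h=s-t\in I_k$. Then $J_k\subset(t+h/2,s)$ and $|J_k|\ge h/8$. For $0\le r\le t+h/4$ and $m\in J_k$, we have $m-r\ge(s-r)/3$. Apply the second bound in (3.2) on $[r,m]$, in the form given by Lemma 3.3. Averaging its $q$th power over $m\in J_k$ and using $q\le2$ gives
$$
|\Gamma_r|\le C(s-r)^{-1/2}h^{-1/2}\bigl(\mathbb E_r\,\omega_k(s)^q\bigr)^{1/q}.
\tag{5.9}
$$
At $r=t$ this is (5.2). Below we write $w=h^{-1}\|\omega_k(s)\|_2$.

**Cancellation.** Let $h\le\delta\le t$ and $\ell=\sqrt{h\delta}\le\delta$. By the spectral theorem, (3.4), Lemma 3.3 and (5.9),
$$
\begin{aligned}
\|\Pi_{t,\delta}\Gamma_t\|_2\le\|\Pi_{t,\ell}\Gamma_t\|_2
&\le e\,\|e^{-\ell\mathbf B}\,\mathbb E_{t-\ell}\Gamma_t\|_2\\
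&\le e\|\Gamma_{t-\ell}\|_2+C\ell^\beta\|\Gamma_t\|_2
\le C\bigl((h/\ell)^{1/2}+\ell^\beta\bigr)w .
\end{aligned}
$$
Here $h/\ell=(h/\delta)^{1/2}$ and $\ell\le T(h/\delta)^{1/2}$. Since $\beta\le1/2$, this proves (5.4).

**Smoothness.** Let $\delta\le\min\{h,t\}$ and $\ell=\sqrt{h\delta}/4$. Put $\Phi=\mathcal Hv(t+\ell)$ and $Y_r=U_{r,t+\ell}\Phi(X_r)$. By (5.9), $\|\Phi(X_{t+\ell})\|_2\le Cw$. Inequality (3.4) gives
$$
\|\Gamma_t-e^{-\ell\mathbf B}Y_t\|_2\le C\ell^\beta w .
$$
On $[t-\delta,t]$ we have $dY_r=D(U_{r,t+\ell}\Phi)\,\sigma\,(dW_r+\theta_r\,dr)$. Hence (3.1) and (3.7) give
$$
\|Y_t-Y_{t-\delta}\|_2\le C(\delta/\ell)^{1/2}w,\qquad\|Y_{t-\delta}\|_2\le Cw .
$$
Since $Y_{t-\delta}$ is $\mathcal F_{t-\delta}$-measurable,
$$
\|(1-\Pi_{t,\delta})e^{-\ell\mathbf B}Y_{t-\delta}\|_2\le e^{-\ell/\delta}\|Y_{t-\delta}\|_2\le C(\delta/\ell)^{1/2}w .
$$
Add these three errors. Since $\delta/\ell=4(\delta/h)^{1/2}$ and $\ell\le T(\delta/h)^{1/2}$, we obtain (5.3). Proposition 5.1 completes the proof. ∎

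## 6. Approximation and terminal solvability

### 6.1. Removal of the regularity assumptions

Let $\pi_N$ project onto the span $H_N$ of the first $N$ basis vectors, with $H_N=H$ if $N\ge\dim H$. Choose $0<\varepsilon_N\le1/N$ with $L\varepsilon_N\|B^\gamma\pi_N\|_{\rm op}\le1/N$. Define $g_N,\sigma_N$ by convolving $\pi_Ng,\pi_N\sigma$ on $H_N$ with a mollifier supported in the ball of radius $\varepsilon_N$.

For large $N$, these coefficients are regular and satisfy (2.2) with $\lambda$ replaced by $\lambda_N=(\sqrt\lambda-1/N)^2$. The constants of Sections 3–5 are uniform for $\lambda_N\in[\lambda/2,\lambda]$. For $x\in H$ and $y\in H_N$,
$$
|g_N(t,y)-\pi_Ng(t,x)|+\bigl|B^{-\gamma}(\sigma_N(t,y)-\pi_N\sigma(t,x))\bigr|\le L(|x-y|+\varepsilon_N).
\tag{6.1}
$$
Write $P_N$ and $U^N$ for the corresponding operators.

*Proof of Theorems 2.2 and 2.3.* First let $X_0$ be bounded. Let $X^N$ solve the regular equation with the same $W$ and $\theta$, starting from $\pi_NX_0$. Since $|B^{-\gamma}\sigma_N|\le\Lambda^{1/2}|B^{-\gamma}|<\infty$, each moment of $X_t^N$ is bounded uniformly in $t$ and $N$. The mild equations and (6.1) show that $y_N(t)=\|X_t^N-\pi_NX_t\|_2^2$ satisfies
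$$
y_N(t)\le C\int_0^t\bigl((t-r)^{-1/2}+(t-r)^{-2\gamma}\bigr)\bigl(y_N(r)+\|X_r-\pi_NX_r\|_2^2+\varepsilon_N^2\bigr)\,dr .
$$
Apply the reverse Fatou lemma, and then the Gronwall lemma to $\limsup_Ny_N$. It follows that $X_t^N\to X_t$ in $L^2$ for every $t$, and hence in every $L^p$.

Let $u\in\mathcal C$. It depends on finitely many coordinates, so (6.1) gives $P_Nu(t,X_t^N)\to Pu(t,X_t)$ in probability. Moreover $|P_Nu(t,y)|$ grows at most linearly in $y$, uniformly in $t$ and $N$. Thus all norms in (2.3) and (2.4) converge, and the estimates pass to the limit.

For general $X_0$, apply the result under $\mathbb P(\,\cdot\mid|X_0|\le R)$ and let $R\to\infty$ by monotone convergence. ∎

### 6.2. Sobolev spaces and invariant measures

*Proof of Theorem 2.4.* **Closability.** In the regular case, (3.1), (3.3) and Lemma 3.3 with $q=p$ give
$$
\|S_\delta\,\mathbb E_{t-\delta}D\phi(X_t)\|_p\le C\delta^{-1/2}\|\phi(X_t)\|_p+C\delta^\beta\|D\phi(X_t)\|_p,\qquad\phi\in\mathcal{FC}.
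$$
The approximation above extends this inequality to the general case. Suppose $\phi_n\to0$ and $D\phi_n\to\Phi$ in $L^p(\mu_t)$. Then
$$
\|S_\delta\,\mathbb E_{t-\delta}\Phi(X_t)\|_p\le C\delta^\beta\|\Phi(X_t)\|_p .
$$
The variable $X_t$ is $\mathcal F_{t-}$-measurable, so the left side tends to $\|\Phi(X_t)\|_p$ as $\delta\downarrow0$. Hence $\Phi=0$, and $D$ is closable. Applying this to $\phi_n$ and then to each $\partial_i\phi_n$ shows that $\mathcal H$ is closable.

**Solvability.** Let $f(t,x)$ be a smooth function of time and finitely many coordinates, bounded with all derivatives. Let $\varphi\in\mathcal{FC}$, with $\varphi=0$ if $p\ne2$. For large $N$, define $u_N\in\mathcal C$ by
$$
u_N(t,x)=U^N_{t,T}\varphi(\pi_Nx)+\int_t^TU^N_{t,s}f(s)(\pi_Nx)\,ds .
$$
The first two bounds in (3.2) give
$$
|D^2u_N\,B^\gamma|+|B^{1/2}Du_N|\le k(t):=C\bigl(\|Df\|_\infty+(T-t)^{-\gamma}\|\mathcal H\varphi\|_\infty\bigr).
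$$
For a symmetric $\Gamma$ and operators $\sigma_1,\sigma_2$ of norm at most $\Lambda^{1/2}$,
$$
|\operatorname{tr}(\Gamma(\sigma_1\sigma_1^*-\sigma_2\sigma_2^*))|\le2\Lambda^{1/2}|\Gamma B^\gamma|\,|B^{-\gamma}(\sigma_1-\sigma_2)| .
$$
Since $P_Nu_N=f$, inequality (6.1) with $y=\pi_Nx$ yields
$$
|Pu_N-f|(t,x)\le Ck(t)\bigl(|x-\pi_Nx|+\varepsilon_N\bigr).
\tag{6.2}
$$
Here $k\in L^p(0,T)$, because either $\varphi=0$ or $p=2$ and $2\gamma<1$. Dominated convergence gives $Pu_N\to f$ in $L^p(I)$.

Thus the data of test functions are dense. The a priori estimates now give existence, uniqueness and the stated bounds. Along a subsequence, the approximants and their images under $\mathcal H$ converge in $L^p(\mu_t)$ for a.e. $t$. Hence $u(t)\in W_B^{2,p}(\mu_t)$.

To see that $u$ determines its data, put $\mathbb Q=Z_{0,T}\mathbb P$. Itô's formula for the approximants passes to the limit in $L^1(\mathbb Q)$ and gives, for a.e. $t$,
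$$
u(t,X_t)+\int_0^tf(s,X_s)\,ds=\mathbb E_t^{\mathbb Q}\Bigl[\varphi(X_T)+\int_0^Tf(s,X_s)\,ds\Bigr].
$$
If $u=0$, the integral on the left is a continuous martingale of finite variation, so $f=0$. Letting $t\uparrow T$ then gives $\varphi=0$.

**Invariant measures.** Take $\mu_0=\mu$ and $T=\overline T=1$. Theorem 2.2 for $u=(1-t)\phi$ gives (2.5) on $\mathcal{FC}$. By Itô's formula, $\mathcal{FC}\subset D(\mathcal L_p)$ and $\mathcal L_p=\mathcal L$ there.

For $f\in\mathcal{FC}$, put $\phi_N=\int_0^1e^{-t}(U^N_{0,t}f)\circ\pi_N\,dt\in\mathcal{FC}$. The argument for (6.2) and the convergence $X^N_1\to X_1$ give
$$
(1-\mathcal L)\phi_N\longrightarrow(1-e^{-1}U_{0,1})f\quad\text{in }L^p(\mu).
$$
The operator $1-e^{-1}U_{0,1}$ is invertible on $L^p(\mu)$. Hence $(1-\mathcal L)\mathcal{FC}$ is dense, so $\mathcal{FC}$ is a core for $\mathcal L_p$. Part (1) extends (2.5) to $D(\mathcal L_p)$. ∎

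## 7. Nonlinear terminal problems and stability

Assume $\mathbb E|X_0|^2<\infty$. Let $\mathcal W$ be the space of strong solutions with data in $L^2(I)\times H^1(\mu_T)$. By Theorem 2.4, the quantities $Pv$, $v(T)$, $Dv$ and $D^2v$ are well defined for $v\in\mathcal W$.

Let $\mathcal N(t,x,z,\xi,\Gamma)$ be Borel, with $\Gamma$ a symmetric Hilbert–Schmidt operator. Assume $\mathcal N(\cdot,\cdot,0,0,0)\in L^2(I)$ and
$$
|\mathcal N(t,x,z,\xi,\Gamma)-\mathcal N(t,x,z',\xi',\Gamma')|\le L_1\bigl(|z-z'|+|\xi-\xi'|\bigr)+L_2|\Gamma-\Gamma'| .
$$
Write $\mathcal N[v]=\mathcal N(t,x,v,Dv,D^2v)$.

**Theorem 7.1 (Nonlinear solvability and residual stability).** *Suppose $\mathfrak m=1-2\sqrt2\,L_2/\lambda>0$. There is $C_*=C_*(\mathfrak D)$ such that the following statements hold for every $\varphi\in H^1(\mu_T)$ and every*
$$
\kappa\ge C_*\bigl(\mathfrak m^{-3/\beta}+L_1^2\,\mathfrak m^{-2}\bigr).
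\tag{7.1}
$$

1. *The problem $Pu=\mathcal N[u]$, $u(T)=\varphi$ has a unique solution in $\mathcal W$.*

2. *For $u_0\in\mathcal W$ with $u_0(T)=\varphi$, the iterates defined by $Pu_{n+1}=\mathcal N[u_n]$, $u_{n+1}(T)=\varphi$ satisfy*
$$
\|u_n-u\|_{(\kappa)}+\|\mathcal H(u_n-u)\|_{(\kappa)}\le C(1-\mathfrak m/2)^n\|P(u_0-u)\|_{(\kappa)} .
$$

3. *Every $v\in\mathcal W$ satisfies*
$$
\|v-u\|_{(\kappa)}+\|\mathcal H(v-u)\|_{(\kappa)}
\le\frac C{\mathfrak m}\Bigl(\|Pv-\mathcal N[v]\|_{(\kappa)}+(1+L_1)\|v(T)-\varphi\|_{H^1(\mu_T)}\Bigr).
$$

*Proof.* For large $C_*$, condition (7.1) implies
$$
\frac{L_2}\lambda\bigl(2\sqrt2+C\kappa^{-\beta/3}\bigr)+CL_1\kappa^{-1/2}\le1-\frac{\mathfrak m}2 .
$$
Therefore (2.4) gives, for $v,v'\in\mathcal W$,
$$
\|\mathcal N[v]-\mathcal N[v']\|_{(\kappa)}\le\Bigl(1-\frac{\mathfrak m}2\Bigr)\|P(v-v')\|_{(\kappa)}+C(1+L_1)\|v(T)-v'(T)\|_{H^1(\mu_T)} .
\tag{7.2}
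$$
Let $u_f$ be the strong solution with data $(f,\varphi)$. By (7.2), the map $f\mapsto\mathcal N[u_f]$ is a contraction on $L^2(I)$ in the damped norm. Banach's fixed point theorem and (2.4) prove (1) and (2).

For (3), write $P(v-u)=(Pv-\mathcal N[v])+(\mathcal N[v]-\mathcal N[u])$. Apply (7.2), absorb the term containing $P(v-u)$, and use (2.4). ∎

The theorem applies, for example, to Bellman and Isaacs operators whose controlled covariances $a^\alpha$ satisfy $\sup_{\alpha,t,x}|a^\alpha-a|<\lambda/\sqrt2$. The controlled drifts may differ from the reference drift by any uniformly bounded fields. No continuity of these perturbations is needed, provided that $\mathcal N$ is Borel.

## 8. Degenerate diffusions

Let $V_0,\dots,V_n$ be vector fields on $\mathbb R^d$, bounded together with all derivatives. Consider
$$
dX_t=V_0(X_t)\,dt+\sum_{i=1}^nV_i(X_t)\circ dW_t^i,\qquad\mathcal L=V_0+\tfrac12\sum_{i=1}^nV_i^2,
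$$
and let $U_h$ be the transition semigroup. For nonempty words $\alpha$ in $\{0,\dots,n\}$, define $V_{[i]}=V_i$ and $V_{[\alpha i]}=[V_{[\alpha]},V_i]$. The weight of a word is its length plus its number of zeros. A word is called admissible if it is not the single letter $0$.

The *UFG condition* requires that every admissible $V_{[\alpha]}$ be a linear combination, with $C_b^\infty$ coefficients, of a fixed finite set of admissible brackets. The brackets need not span $\mathbb R^d$, so the marginals may be singular.

We use Kusuoka's integration by parts formulas [16]; see also [5]. Assume the UFG condition, and let $\mathsf D$ be a product of admissible brackets of total weight $m$. For $0<h\le1$ and $\phi\in C_b^\infty$, each of $\mathsf DU_h\phi(x)$ and $U_h\mathsf D\phi(x)$ has the form $\mathbb E[\Phi\,\phi(X_h^x)]$. The random factor $\Phi$ does not depend on $\phi$, and its norm in each $L^r(\Omega)$, $r<\infty$, is $O(h^{-m/2})$ uniformly in $x$. Hölder's inequality and the semigroup property give, for $q>1$ and $0<h\le T$,
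$$
|\mathsf DU_h\phi|+|U_h\mathsf D\phi|\le Ch^{-m/2}(U_h|\phi|^q)^{1/q}.
\tag{8.1}
$$
In this section, constants depend on the vector fields, $T$ and the exponents.

**Theorem 8.1 (Hessian estimate under the UFG condition).** *Assume the UFG condition, and let $1<p<\infty$. For every $u\in C_b^\infty([0,T]\times\mathbb R^d)$ with $u(T)=0$,*
$$
\sum_{i,j=1}^n\|V_iV_ju\|_{p,I}\le C\|u_t+\mathcal Lu\|_{p,I}.
$$
*The constant is independent of the initial law.*

*Proof.* We apply Proposition 5.1 with $\mathscr D=C_b^\infty$, $\mathbf B=0$ and $\nu=1/2$. Fix $i,j$ and $s$, and put
$$
v(r)=U_{s-r}f(s),\qquad M_r=v(r,X_r),\qquad K_{t,s}f=V_iV_jv(t,X_t).
$$
If $2^{-k-1}<s$, define $r_k=(s-2^{1-k})_+$, $m_k=s-2^{-k-2}$ and $\omega_k(s)=|M_{m_k}-M_{r_k}|$. Otherwise put $\omega_k(s)=0$. Within each residue class of $k$ modulo $3$, the intervals $[r_k,m_k]$ do not overlap. Burkholder's inequality for the martingale $M$ gives (5.1).

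Let $h=s-t\in I_k$ and $r_k\le r\le t$, so that $m_k-r\ge h/2$. Since $\mathsf D$ annihilates constants, we may apply (8.1) to $v(m_k)-c$ for every $c\in\mathbb R$. Substitute the $\mathcal F_r$-measurable pair $(x,c)=(X_r,M_{r_k})$. This gives
$$
|\mathsf Dv(r,X_r)|\le Ch^{-m/2}\bigl(\mathbb E_r\,\omega_k(s)^q\bigr)^{1/q},
\tag{8.2}
$$
which contains (5.2).

Next, Itô's formula gives
$$
d\bigl(V_iV_jv(r,X_r)\bigr)=\sum_{l=1}^nV_lV_iV_jv\,dW_r^l+[\mathcal L,V_iV_j]v\,dr,
$$
where
$$
[\mathcal L,V_iV_j]=[V_0,V_i]V_j+V_i[V_0,V_j]+\tfrac12\sum_l(V_l^2V_iV_j-V_iV_jV_l^2).
$$
Up to sign, every term in this commutator is a product of admissible brackets of total weight $4$. If $\delta\le\min\{h,t\}$, then $t-\delta\ge r_k$. By (8.2), the increment of $V_iV_jv(r,X_r)$ over $[t-\delta,t]$ has $L^2$ norm at most
$$
C\bigl(\delta^{1/2}h^{-3/2}+\delta h^{-2}\bigr)\|\omega_k(s)\|_2 .
$$
This proves (5.3).

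Finally, for $h\le\delta\le t$, the second bound in (8.1) and then (8.2) give
$$
\|\mathbb E_{t-\delta}V_iV_jv(t,X_t)\|_2\le C\delta^{-1/2}\|V_jv(t,X_t)\|_2\le C(\delta h)^{-1/2}\|\omega_k(s)\|_2 .
$$
This is (5.4). Apply Proposition 5.1 to $f=-u_t-\mathcal Lu$, for which $u(t)=\int_t^TU_{s-t}f(s)\,ds$. ∎

## 9. Open problems and future directions

The Lipschitz assumption excludes the Allen–Cahn reaction term and the quadratic Burgers flux. For these equations, the bounds of Section 3 would acquire state-dependent factors. It remains to determine whether (2.3) survives without a loss of integrability.

In fixed dimension, the theory of [17] allows a large difference between the principal matrix of the equation and $a/2$, subject to a spectral gap. Theorem 7.1 covers only a Hilbert–Schmidt ball of explicit radius. A dimension-free estimate under a spectral gap and an arbitrary Hilbert–Schmidt bound on the difference would join the two results.

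We do not know the optimal exponent of $\tau$ in (2.4), or the optimal growth of the constant in (2.3) as $p\to1$ or $p\to\infty$. For nonreversible equations with multiplicative noise, we also do not know when the inclusion $D(\mathcal L_p)\subset W_B^{2,p}(\mu)$ is an equality.

## References

[1] A. Andersson, M. Hefter, A. Jentzen, R. Kurniawan: Regularity properties for solutions of infinite dimensional Kolmogorov equations in Hilbert spaces. *Potential Anal.* 50 (2019).

[2] D. Bakry: Étude des transformations de Riesz dans les variétés riemanniennes à courbure de Ricci minorée. *Séminaire de Probabilités XXI*, Lecture Notes in Math. 1247, Springer (1987).

[3] C.-E. Bréhier, A. Debussche: Kolmogorov equations and weak order analysis for SPDEs with nonlinear diffusion coefficient. *J. Math. Pures Appl.* 119 (2018).

[4] A. Chojnowska-Michalik, B. Goldys: Generalized Ornstein–Uhlenbeck semigroups: Littlewood–Paley–Stein inequalities and the P. A. Meyer equivalence of norms. *J. Funct. Anal.* 182 (2001).

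[5] D. Crisan, K. Manolarakis, C. Nee: Cubature methods and applications. *Paris–Princeton Lectures on Mathematical Finance 2013*, Lecture Notes in Math. 2081, Springer (2013).

[6] G. Da Prato, A. Lunardi: Sobolev regularity for a class of second order elliptic PDE's in infinite dimension. *Ann. Probab.* 42 (2014).

[7] G. Da Prato, J. Zabczyk: *Stochastic Equations in Infinite Dimensions*, 2nd ed. Cambridge University Press (2014).

[8] J. Duoandikoetxea, J. L. Rubio de Francia: Maximal and singular integral operators via Fourier transform estimates. *Invent. Math.* 84 (1986).

[9] K. D. Elworthy, X.-M. Li: Formulae for the derivatives of heat semigroups. *J. Funct. Anal.* 125 (1994).

[10] C. Fefferman, E. M. Stein: Some maximal inequalities. *Amer. J. Math.* 93 (1971).

[11] M. Geissert, L. Lorenzi, R. Schnaubelt: $L^p$-regularity for parabolic operators with unbounded time-dependent coefficients. *Ann. Mat. Pura Appl.* 189 (2010).

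[12] J. Han, W. Hu, J. Long, Y. Zhao: Deep Picard iteration for high-dimensional nonlinear PDEs. arXiv:2409.08526.

[13] D. Henry: *Geometric Theory of Semilinear Parabolic Equations*. Lecture Notes in Math. 840, Springer (1981).

[14] T. Hytönen, J. van Neerven, M. Veraar, L. Weis: *Analysis in Banach Spaces, Volume I*. Springer (2016).

[15] Y. Jia, D. Ouyang, H. Pham, X. Y. Zhou: A zeroth-order deep learning method for fully nonlinear parabolic partial differential equations with unknown coefficients. arXiv:2606.24999.

[16] S. Kusuoka: Malliavin calculus revisited. *J. Math. Sci. Univ. Tokyo* 10 (2003), 261–277.

[17] J. Long, Z. Zhao: Optimal weighted $L^2$ Hessian estimates for parabolic equations under general diffusion marginals. arXiv:2608.16119.

[18] J. Maas, J. van Neerven: Boundedness of Riesz transforms for elliptic operators on abstract Wiener spaces. *J. Funct. Anal.* 257 (2009).

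[19] A. McIntosh: Operators which have an $H_\infty$ functional calculus. *Proc. Centre Math. Anal. Austral. Nat. Univ.* 14 (1986).

[20] P. A. Meyer: Transformations de Riesz pour les lois gaussiennes. *Séminaire de Probabilités XVIII*, Lecture Notes in Math. 1059, Springer (1984).

[21] S. Peszat, J. Zabczyk: Strong Feller property and irreducibility for diffusions on Hilbert spaces. *Ann. Probab.* 23 (1995).

[22] L. P. Rothschild, E. M. Stein: Hypoelliptic differential operators and nilpotent groups. *Acta Math.* 137 (1976).

[23] I. Shigekawa: Sobolev spaces over the Wiener space based on an Ornstein–Uhlenbeck operator. *J. Math. Kyoto Univ.* 32 (1992).

[24] E. M. Stein: *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*. Princeton University Press (1970).
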